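\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On modified Schr\"odinger maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the Cauchy problem for the modified Schr\"odinger map system
(MSM) in the plane. The well-posedness theorem stated for it by Nahmod,
Stefanov and Uhlenbeck in 2001 is false: for all $s>0$ and $b>1/2$ there
are small $H^s$ data with no solution in $X_{s,b}$. We prove a corrected
theorem, with $X_{s,b}$ replaced by a Strichartz space. It gives existence,
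uniqueness and Lipschitz dependence for large data and every $s>0$, under
the consistency condition that the derivatives of a map satisfy. This
condition can be dropped when $s>1/2$, but not when $s<1/2$. The proof
rests on the local conservation of mass.
\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger maps are the solutions of the Hamiltonian flow that the
Dirichlet energy generates on maps into a K\"ahler manifold. For the sphere
this is the Landau--Lifshitz equation $\p_t\phi=\phi\times\Delta\phi$.
Since the work of Chang, Shatah and Uhlenbeck \cite{CSU}, it has often been
studied by writing the derivatives of the map in a moving frame. For maps
from $\R^2$ to $\mathbb S^2$ or $\mathbb H^2$, Nahmod, Stefanov and
Uhlenbeck \cite{NSU} chose the Coulomb frame and obtained the MSM system
for $u=(u_1,u_2)$. It is critical in $L^2$, and $H^s$ for $u$ corresponds
to $H^{1+s}$ for the map.

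Their main theorem (Theorem 3 of the arXiv version) concerns $s=100\ve$ and
$b=1/2+\ve$, with $\ve>0$. It asserts that every $u_0\in H^s$ has a unique
local solution in $C_tH^s\cap X_{s,b}$, of norm $O(\|u_0\|_{H^s})$ and
Lipschitz in $u_0$. \emph{We do not prove that statement, because it is
false.} Solutions in $X_{s,b}$ need not exist (Theorem \ref{t:X}), and for
$s<1/2$ the flow is not uniformly continuous even in $C_tH^s$ (Theorem
\ref{t:lip}). We prove instead that all the conclusions hold, for every
$s>0$ and data of any size, after two changes (Theorem \ref{t:main}). The
space $X_{s,b}$ is replaced by $L^2_tC^\delta_x$. For $s\le1/2$ we also
retain the consistency condition $D_1u_2=D_2u_1$, which holds whenever $u$
comes from a map.

An erratum \cite{Err} appeared in 2004. We know it through the account in
\cite{KK}, according to which the result that stands is existence and
uniqueness for $s>1$. Kato \cite{K} and Kenig and Nahmod \cite{KN} proved
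existence for $s>1/2$, and Kato and Koch \cite{KK} proved uniqueness for
$s>3/4$. We know of no better result for large data. For small data, the
map equation was solved in $H^{1+s}$ by Bejenaru \cite{B}, and at critical
regularity by Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT}. Liu, Smith
and Tataru \cite{LST} treated the related Chern--Simons--Schr\"odinger
system for small $H^s$ data.

Our main tool is a bilinear estimate of the kind introduced by Planchon and
Vega \cite{PV}. Such estimates were applied to Schr\"odinger maps by Smith
\cite{S} and Dodson \cite{D}, and to quasilinear flows by Ifrim and Tataru
\cite{IT}. The closest work is that of Tu and Zhou \cite{TZ}, who bound the
same quantity through mass and momentum balance and Zhou's div-curl lemma;
see also \cite{ZZ}. We use mass alone, so a real divergence-free drift
creates no force term. The Jacobian structure of the curvature is familiar
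from harmonic maps, and the phase we use is the Aharonov--Bohm one.
Removing a derivative by a phase is a standard device, as in \cite{HO}.
Beyond textbook harmonic analysis, the proof of Theorem \ref{t:main} quotes
only the free Strichartz estimates and the embedding $V^2\subset U^p$. It
needs no modulation decomposition, maximal function or caloric gauge.

Section \ref{s:form} sets up the system. In Section \ref{s:main} we state
the theorems and reduce Theorem \ref{t:main} to two estimates. Section
\ref{s:bil} contains the bilinear estimate, and Sections
\ref{s:cubic}--\ref{s:diff} treat the nonlinear terms. The counterexamples
are in Section \ref{s:counter}.

\section{Formulation of the problem}\label{s:form}

Write $f\times g=f_1g_2-f_2g_1$, $\curl f=\p_1f_2-\p_2f_1$ and
$\nabla^\perp=(-\p_2,\p_1)$. Fix a real $\mu\ne0$, positive for the sphere
and negative for the hyperbolic plane. For $f,g:\R^2\to\mathbb C^2$ define
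the symmetric form
\[
A[f,g]=\frac{\mu}{4\pi}\,G*\im(f\times\bar g),\qquad
G(x)=\frac{(-x_2,x_1)}{|x|^2}.
\]
Then $A=A[u]:=A[u,u]$ satisfies $\dv A=0$ and
$\curl A=\mu\im(u_1\bar u_2)$. With $L_B=i\p_t+\Delta+2iB\cdot\nabla$, the
MSM system is
\begin{equation}\label{msm}
L_{A[u]}u=F(u),\qquad u(0)=u_0,
\end{equation}
where, summing over repeated indices,
\begin{equation}\label{F}
\begin{split}
F_j(u)&=(|A|^2+\alpha)u_j-i\mu\im(u_j\bar u_l)u_l,\\
\alpha&=\tfrac\mu2|u|^2-\mu\Delta^{-1}\p_j\p_l\re(u_j\bar u_l).
\end{split}
\end{equation}
Solutions are understood as distributions, with
$A\cdot\nabla u=\p_j(A_ju)$. Put $D_j=\p_j+iA_j$ and
\[
Q(u)=A[u]\times u,\qquad \Theta[u]=D_1u_2-D_2u_1=\curl u+iQ(u).
\]
We call $u$ \emph{consistent} if $\Theta[u]=0$.

\medskip\noindent{\bf Remark.}
In the notation of \cite{NSU}, $A=-\nabla^\perp\beta$. The coefficients in
\eqref{F} are those dictated by the geometry, and some of those printed in
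\cite{NSU} differ. Only Lemma \ref{l:cons} uses their values. Theorem
\ref{t:main}(II) and both counterexamples hold whenever each $F_j$ is a
complex linear combination of terms $|A|^2u_k$ and
$\mathcal R(u_l\bar u_m)u_k$. Here and below $\mathcal R$ is the identity
or a product of two Riesz transforms. These three results therefore cover
the system exactly as printed.
\medskip

Fix $s>0$ and $0<\delta<\min(s,1)$. Constants may depend on $s,\delta,\mu$,
and logarithms are to base 2. Let $S_\lambda$ be the usual smooth frequency
cutoff, with symbol $1$ for $|\xi|\le\lambda$ and $0$ for
$|\xi|\ge2\lambda$. Put $P_1=S_1$ and $P_N=S_N-S_{N/2}$ for $N=2,4,\dots$.
For $2<q<\infty$ and $r>0$ we have
\begin{align}
\|A[f,g]\|_q&\ls\|f\|_2\|g\|_q,\label{Aq}\\
\|A[f,g]\|_\infty&\ls\|f\|_{H^s}\|g\|_{L^2\cap L^\infty},\label{Ainf}\\
\|\nabla A[f,g]\|_{H^{r-1}}&\ls\|f\|_2\|g\|_{H^r}+\|f\|_{H^r}\|g\|_2.
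\label{AH}
\end{align}
The first is the Hardy--Littlewood--Sobolev inequality. For the second,
take $q>2$ with $H^s\subset L^q$ and use $G\in L^{q'}+L^\infty$. For the
third, use $\|P_N(f\times\bar g)\|_2\ls N\|P_N(f\times\bar g)\|_1$, where
for $N>1$ one factor must have frequency $\gtrsim N$.

Multiplication maps $H^r\times H^r$ into $H^{r-1+\delta}$ for $r\ge s$.
Moreover $S_1A$ is bounded with all its derivatives, and $(1-S_1)A\in H^r$
by \eqref{AH}. Thus $Q$ comes from a bounded trilinear map
$(H^r)^3\to H^{r-1+\delta}$.

\begin{lemma}\label{l:cons}
If $u\in C([0,T];H^\infty)$ solves \eqref{msm}, then
\[
\|\Theta[u(t)]\|_2\le\|\Theta[u_0]\|_2
\exp\Big(C\int_0^t\|u\|_\infty^2\Big).
\]
\end{lemma}

\begin{proof}
Let $D_0=\p_t+i\alpha$ and $\psi=iD_lu_l$, and let $\epsilon_{jl}$ be
antisymmetric with $\epsilon_{12}=1$. The system reads
$D_0u_j=iD_lD_lu_j-\mu\im(u_j\bar u_l)u_l$. Since
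$D_ju_l-D_lu_j=\epsilon_{jl}\Theta$ and $[D_j,D_l]=i\mu\im(u_j\bar u_l)$,
\begin{equation}\label{psi}
D_j\psi=D_0u_j+i\epsilon_{jl}D_l\Theta.
\end{equation}
Set $\Xi=\p_tA-\nabla\alpha-\mu\im(\psi\bar u)\in L^4_x$. The product rule
gives
\begin{align*}
\im(\psi\bar u_j)&=\p_l\re(u_l\bar u_j)-\tfrac12\p_j|u|^2
+\epsilon_{jl}\re(u_l\bar\Theta),\\
\curl\Xi&=\mu\epsilon_{jl}\im\big((D_0u_j-D_j\psi)\bar u_l\big)
-\mu\im(\psi\bar\Theta).
\end{align*}
By \eqref{F} and \eqref{psi}, $\dv\Xi=-\mu\curl\re(u\bar\Theta)$ and
$\curl\Xi=-\mu\dv\re(u\bar\Theta)$. Hence
$\|\Xi\|_2\ls\|u\|_\infty\|\Theta\|_2$. Now apply $\epsilon_{kj}D_k$ to
\eqref{psi}. Any three complex numbers satisfy
$\im(u_1\bar u_2)\psi+\im(\psi\bar u_1)u_2+\im(u_2\bar\psi)u_1=0$, so the
result is
\[
D_0\Theta=iD_lD_l\Theta+i\,\Xi\times u.
\]
Pair with $\Theta$ and apply Gronwall's inequality.
\end{proof}

\begin{lemma}\label{l:approx}
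If $u_0\in H^s$ is consistent, there are $u_0^n\in H^\infty$ with
$u_0^n\to u_0$ in $H^s$ and $\Theta[u_0^n]\to0$ in $L^2$.
\end{lemma}

\begin{proof}
The map $K=-i(1-S_\lambda)\nabla^\perp\Delta^{-1}Q$ sends $H^r$ to
$H^{r+\delta}$ for $r\ge s$. On the unit ball about $u_0$ in $H^s$ its
Lipschitz constant is $O(\lambda^{-\delta})$. Fix $\lambda$ to make this at
most $1/2$. For large $n$ the equation $u_0^n=S_n(u_0-Ku_0)+Ku_0^n$ has a
solution in that ball, and $u_0^n\to u_0$. Iterating the equation shows
that $u_0^n\in H^\infty$. Finally $\curl(u_0-Ku_0)=-iS_\lambda Q(u_0)$, so
for $n\ge2\lambda$ we have
$\Theta[u_0^n]=iS_\lambda(Q(u_0^n)-Q(u_0))$, which tends to $0$ in $L^2$.
\end{proof}

\section{Well-posedness of the modified system}\label{s:main}

Let $Z_T=C([0,T];H^s)\cap L^2([0,T];C^\delta)$, where $C^\delta$ is the
space of bounded H\"older functions.

\begin{theorem}\label{t:main}
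Let $s>0$ and $0<\delta<\min(s,1)$. Consider either of the following cases.
\begin{itemize}
\item[(I)] Data and solutions are required to be consistent.
\item[(II)] $s+\delta>1$, and no consistency is required.
\end{itemize}
For every $\rho>0$ there is $T=T(\rho)>0$ such that each $u_0$ with
$\|u_0\|_{H^s}\le\rho$ has a unique solution $u\in Z_T$ of \eqref{msm}. It
satisfies $\|u\|_{Z_T}\le C\|u_0\|_{H^s}$, with $C$ independent of $\rho$.
On this set of data, $u_0\mapsto u$ is Lipschitz from $H^s$ to $Z_T$.
\end{theorem}

Case (II) is available for every $s>1/2$. Let
$\|u\|_{X_{s,b}}=\|e^{-it\Delta}u\|_{H^b_tH^s_x}$, and define
$X_{s,b}([0,T])$ by restriction.

\begin{theorem}\label{t:X}
For every $s>0$ there are consistent data, arbitrarily small in $H^s$, for
which \eqref{msm} has no solution in $X_{s,b}([0,T])$ for any $b>1/2$ and
$T>0$.
\end{theorem}

\begin{theorem}\label{t:lip}
Let $0<s<1/2$ and $\rho>0$. There are $t_n\to0$ and $H^\infty$ solutions
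$u^n,v^n$ on $[0,t_n]$, with data of $H^s$ norm at most $\rho$, such that
\[
\|u^n(0)-v^n(0)\|_{H^s}\to0,\qquad
\liminf\|u^n(t_n)-v^n(t_n)\|_{H^s}>0.
\]
\end{theorem}

We add three comments.
\begin{itemize}
\item For $b>1/2$ the Strichartz estimates give
$X_{s,b}([0,T])\subset Z_T$, so the solution space has been enlarged.
\item The null form estimate \cite[Theorem 4]{NSU} integrates the
nonlinearity against $\overline W$ and measures $\overline W$ in
$X_{-s,1/2-2\ve}$. Duality calls for $W$ in that space. The conjugation
changes a sign in the resonance relation.
\item We do not decide existence or uniqueness for inconsistent data when
$s\le1/2$. Nor do we reconstruct the map from $u$; on that question see
\cite{NSVZ}.
\end{itemize}

We now state the two estimates behind Theorem \ref{t:main}. Put
\[
\|f\|_W=\|f\|_{H^s}+\|f\|_{C^\delta}+\|\curl f\|_2
\]
in case (I), and omit the last term in case (II). Using a fixed smooth
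angular partition of unity, write $P_N=\sum_eP_{N,e}$ for $N\ge2$, where
$e\in\{\pm e_1,\pm e_2\}$ and $\xi\cdot e\ge N/4$ on the support of the
symbol of $P_{N,e}$. Set $P_{1,e}=P_1/4$. We write
\[
\nu=(N,e),\qquad f_\nu=P_\nu f,\qquad
|c_\nu|_r=\Big(\sum_\nu N^{2r}c_\nu^2\Big)^{1/2}.
\]
A solution with $A=A[u]$ satisfies
\begin{equation}\label{H}
L_Au_\nu=H_\nu(u):=P_\nu F(u)-2i[P_\nu,A\cdot\nabla]u.
\end{equation}
Thus $H_\nu$ is a finite sum of real-multilinear terms of degree three and
five.

\begin{lemma}\label{l:cubic}
Let $r\ge s$. For each of these terms, the norm
$\big|\|\cdot\|_2\big|_r$ is bounded by a sum of products in which one
argument is measured in $H^r$, two in $W$, and any others in $H^s$.
\end{lemma}

Since $A$ is real and divergence free,
$\frac d{dt}\|u_\nu\|_2^2\le2\|u_\nu\|_2\|H_\nu(u)\|_2$. For $H^\infty$
solutions and $r\ge s$ this gives
\begin{equation}\label{energy}
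\|u(t)\|_{H^r}\le C_r\|u_0\|_{H^r}
\exp\Big(C_r\int_0^t(1+\|u\|_{H^s}^2)\|u\|_W^2\Big).
\end{equation}

\begin{proposition}\label{p:diff}
There is $\gamma>0$, and for each $R$ there is $\ve\in(0,1)$, with the
following property. Let $T\le\ve$, and let $u,v\in Z_T$ be solutions, not
necessarily consistent, of norm at most $R$ in $L^\infty H^s$ and at most
$\ve$ in $L^2W$. Then
\[
\|u-v\|_{L^\infty H^s}+T^{-\gamma}\|u-v\|_{L^2W}\le C_R\,d,
\]
where $d=\|u(0)-v(0)\|_{H^s}+\|\Theta[u]-\Theta[v]\|_{L^\infty L^2}$. In
case (II) the last term of $d$ is omitted.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
First let $u_0\in H^\infty$. Project the data and the nonlinearity
orthogonally onto $\{|\xi|\le n\}$. This gives an ODE in $L^2$ whose
solutions obey \eqref{energy}. As $H^{s+2}\subset W$, the usual compactness
argument yields a local $H^\infty$ solution. By \eqref{energy}, it
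continues while its $L^\infty H^s$ and $L^2W$ norms stay bounded.

Suppose $\|u_0\|_{H^s}\le\rho+1$, and in case (I) also
$\|\Theta[u_0]\|_2\le1$. Take $R=4C_s(\rho+1)$, and decrease $\ve$ until
$\exp(C_s(1+R^2)\ve^2)\le2$. While $u$ satisfies the hypotheses of
Proposition \ref{p:diff}, \eqref{energy} gives
$\|u\|_{L^\infty H^s}\le2C_s\|u_0\|_{H^s}\le R/2$. The proposition with
$v=0$, together with Lemma \ref{l:cons} in case (I), gives
$\|u\|_{L^2W}\le C_RT^\gamma d\le\ve/2$ for $T\le T(\rho)$. By continuity,
$u$ exists on $[0,T(\rho)]$ with these bounds. We also arrange that
$C_RT(\rho)^\gamma\le1$.

Approximate general data by $S_nu_0$ in case (II), and by Lemma
\ref{l:approx} in case (I). In the latter case $\Theta[u^n]\to0$ in
$L^\infty L^2$ by Lemma \ref{l:cons}. By the proposition, the solutions
$u^n$ converge in $Z_T\cap L^2W$. The limit solves \eqref{msm}, by
\eqref{Ainf} and Lemma \ref{l:cubic}, and is consistent in case (I). The
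norm bound and the Lipschitz bound pass to the limit.

For uniqueness, note that a consistent $u\in Z_T$ has
$\curl u=-iQ(u)\in L^2_{t,x}$ by \eqref{Ainf}. In both cases, therefore,
competing solutions lie in $L^2W$. Divide $[0,T]$ into finitely many
intervals on which the proposition applies.
\end{proof}

\section{Some remarks regarding bilinear estimates}\label{s:bil}

Time ranges over $[0,T]$, with $T\le1$. A \emph{drift} is a real
divergence-free field $B$ with $\|B\|_{L^2_tL^\infty_x}\le1$. A \emph{wave}
is an absolutely continuous $L^2$-valued function whose spectrum (spatial
Fourier support) lies in a fixed bounded set. Components of waves satisfy
\begin{equation}\label{mass}
\p_t(f\bar g)=\dv\big(i\bar g\nabla f-if\nabla\bar g-2Bf\bar g\big)
-i\bar gL_Bf+if\overline{L_Bg}.
\end{equation}
Taking the infimum over drifts, define
\[
[f]^2=\|f(0)\|_2^2+2\inf_B\iint|f|\,|L_Bf|\,dx\,dt.
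\]
The quantity $[f]$ is homogeneous and invariant under spatial translations,
and $\|f\|_{L^\infty L^2}\le[f]$.

Fix $\nu=(N,e)$ and rotate the coordinates so that $e=e_1$. Let
$\Omega_\nu=\{|\xi|\le4N,\ \xi_1\ge N/8\}$, omitting the second condition
if $N=1$. Write $n_f(t,x_1)=\int|f|^2dx_2$.

\begin{lemma}\label{l:bil}
If $f$ and $g$ are waves with spectra in $\Omega_\nu$ and
$\{|\xi|\le N/16\}$ respectively, then
\[
\iint n_fn_g\,dx_1\,dt\ls N^{-1}[f]^2[g]^2.
\]
\end{lemma}

\begin{proof}
We may assume $[f],[g]<1$, with drifts $B,B'$ witnessing these
inequalities. Then $n_g\ls N$, which settles the case $N=1$. For $N\ge2$
consider the function
\[
\Phi(h,h')=f(t,y+h,x_2)\otimes g(t,y+h',y_2)\in L^2_{t,y,x_2,y_2}.
\]
Its norm depends only on $h-h'$ and has a finite supremum $\lambda$. We
must show that $N\lambda^2\ls1$.

Bernstein's classical inequality says that a bounded function $\varphi$ on
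$\R$ with spectrum in $[a,b]$ obeys
\[
\sup\|\varphi'-i\tfrac{a+b}2\varphi\|\le\tfrac{b-a}2\sup\|\varphi\|.
\]
It extends to Hilbert space values by pairing with a fixed vector. Now
$\Phi$ has spectrum in $[N/8,4N]$ as a function of $h$, and in
$[-N/16,N/16]$ as a function of $h'$. Consequently
\begin{equation}\label{lower}
\sup_h\,\im\big\langle(\p_h-\p_{h'})\Phi,\Phi\big\rangle(h,0)
\ge\Big(\frac N8-\frac N{16}\Big)\lambda^2.
\end{equation}

By \eqref{mass}, $\p_tn_f+2\p_1j_f=\sigma_f$, where
$j_f=\int(\im(\bar f\cdot\p_1f)+B_1|f|^2)\,dx_2$ and
$\|\sigma_f\|_{L^1}\le1$. The same holds for $g$ with $B'$. The quantity
$\iint_{x>y+h}n_f(x)n_g(y)\,dx\,dy$ lies in $[0,1]$. Integrating its time
derivative gives
\[
\iint\big(j_f(y+h)n_g(y)-n_f(y+h)j_g(y)\big)\,dy\,dt=O(1).
\]
Without the terms containing $B$ and $B'$, the left side is the expression
in \eqref{lower}. To bound those terms, put
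$\omega(t)=\int n_f(y+h)n_g(y)\,dy$. Then $\omega\ls N$ and
$\int\omega\le\lambda^2$, so they contribute at most
$2\|\omega\|_{L^2}\ls N^{1/2}\lambda$. Thus
$N\lambda^2\ls1+N^{1/2}\lambda$, which suffices.
\end{proof}

For arbitrary functions define
\begin{align*}
\|f\|_{X_\nu}&=\|f\|_{L^\infty L^2}
+N^{1/2}\sup_g\|n_g^{1/2}f\|_{L^2_{t,x}},\\
\|h\|_{Y_\nu}&=\sup\Big\{\iint|f||h|:\|f\|_{X_\nu}\le1\Big\}
\le\|h\|_{L^1L^2}.
\end{align*}
Here $g$ ranges over waves with spectrum in $\{|\xi|\le N/16\}$ and
$[g]\le1$. Both norms are monotone in the absolute value and invariant
under spatial translations. In particular
$\|\nabla f\|_{X_\nu}\ls N\|f\|_{X_\nu}$ if $f$ has spectrum in
$\Omega_\nu$.

\begin{corollary}
Let $f$ be a wave with spectrum in $\Omega_\nu$, let $B$ be a drift, and
let $1/p+1/q=1/2$ with $2<q<\infty$. Then
\begin{align}
\|f\|_{X_\nu}\ls[f]&\ls\|f(0)\|_2+\|L_Bf\|_{Y_\nu},\label{lin}\\
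\|f\|_{L^p_tL^q_x}&\ls\|f(0)\|_2+\|L_0f\|_{Y_\nu}.\label{str}
\end{align}
\end{corollary}

\begin{proof}
Lemma \ref{l:bil} gives $\|f\|_{X_\nu}\ls[f]$. Hence
$[f]^2\le\|f(0)\|_2^2+C[f]\|L_Bf\|_{Y_\nu}$, and \eqref{lin} follows.

Let $d_J$ be the increments of $e^{-it\Delta}f(t)$ over the intervals $J$
of a partition, and put $z=\sum1_Je^{it\Delta}d_J$. The intervals are
disjoint, so
$\|z\|_{X_\nu}^2\ls\sum\|e^{it\Delta}d_J\|_{X_\nu}^2\ls\sum\|d_J\|_2^2$.
On the other hand,
\[
\sum\|d_J\|_2^2=\Big|\int\langle L_0f,z\rangle\,dt\Big|
\le\|L_0f\|_{Y_\nu}\|z\|_{X_\nu}.
\]
Thus the 2-variation $\sup(\sum\|d_J\|_2^2)^{1/2}$ is
$O(\|L_0f\|_{Y_\nu})$.

We use the embedding $V^2\subset U^p$, $p>2$, in the following form
\cite[Corollary 2.6]{HHK}. A continuous $L^2$-valued function whose initial
norm and 2-variation are at most 1 can be written $\sum c_ka_k$, with
$\sum|c_k|\le C_p$. Each $a_k$ is a step function $\sum1_J\phi_J$ with
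$\sum\|\phi_J\|_2^p\le1$. Applying the Strichartz estimate
$\|e^{it\Delta}\phi\|_{L^pL^q}\ls\|\phi\|_2$ to each step proves
\eqref{str}.
\end{proof}

\section{Cubic and quintic nonlinearities}\label{s:cubic}

\begin{proof}[Proof of Lemma \ref{l:cubic}]
We have $\|\mathcal Rb\|_\infty\ls\|b\|_1+\|b\|_{C^\delta}$, so
\begin{equation}\label{riesz}
\begin{split}
\|\mathcal R(f\bar g)\|_\infty
&\ls\|f\|_{L^2\cap C^\delta}\|g\|_{L^2\cap C^\delta},\\
\|\mathcal R(f\bar g)\|_{H^r}
&\ls\|f\|_\infty\|g\|_{H^r}+\|f\|_{H^r}\|g\|_\infty.
\end{split}
\end{equation}
The second line is the standard product estimate. One more application of
it bounds the terms $\mathcal R(f\bar g)h$.

Let $A=A[f,g]$. At frequency $N$, write $A=A^\flat+A^\sharp$ with
$A^\flat=S_{N/16}A$. Then
\[
N\|A^\sharp\|_\infty\ls\|\nabla A\|_\infty,\qquad
\big|\|A^\sharp\|_2\big|_r\ls\|\nabla A\|_{H^{r-1}}\quad(r>0).
\]
Only the part $\tilde h=\sum_{N/8\le M\le8N}P_Mh$ of $h$ enters
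$[P_\nu,A^\flat\cdot\nabla]h$. The mean value theorem bounds this
commutator in $L^2$ by $C\|\nabla A\|_\infty\|\tilde h\|_2$. The rest of
the commutator is $P_\nu\dv(A^\sharp h)-A^\sharp\cdot\nabla h_\nu$. Hence
\[
\big|\|[P_\nu,A\cdot\nabla]h\|_2\big|_r
\ls\|\nabla A\|_\infty\|h\|_{H^r}+\|\nabla A\|_{H^r}\|h\|_\infty.
\]
This has the required form, since \eqref{riesz} applies to $\nabla A$.

The same splitting gives
\begin{equation}\label{Ah}
\|Ah\|_{H^r}\ls\|A\|_\infty\|h\|_{H^r}+\|\nabla A\|_{H^{r-1}}\|h\|_\infty.
\end{equation}
For two potentials $A,A'$ it follows that
\begin{align*}
\|AA'h\|_{H^r}\ls{}&\|A\|_\infty\|A'\|_\infty\|h\|_{H^r}\\
&+\big(\|A\|_\infty\|\nabla A'\|_{H^{r-1}}
+\|A'\|_\infty\|\nabla A\|_{H^{r-1}}\big)\|h\|_\infty.
\end{align*}
Now use \eqref{Ainf} and \eqref{AH}.
\end{proof}

\section{Null form: high frequency sources}\label{s:high}

We turn to $A[f,g]\cdot\nabla h$. When $f$ or $g$ has frequency at least
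comparable to that of $h$, the potential itself recovers the derivative.
This is the step that needs (I) or (II).

\begin{lemma}\label{l:high}
For dyadic $M\ge1$,
\[
\sum_{M'\le M}\|A[P_Mf,P_{M'}g]\|_\infty\ls M^{-1}\|f\|_W\|g\|_W.
\]
\end{lemma}

\begin{proof}
Normalize $\|f\|_W=\|g\|_W=1$. By \eqref{Ainf} we may assume $M\ge8$. If
$M'\le M/8$, the product has frequency comparable to $M$. The term is then
$O(M^{-1}\|P_Mf\|_\infty\|P_{M'}g\|_\infty)$, and these bounds sum in $M'$.

Three values of $M'$ remain. Write $f'=P_Mf$ and $g'=P_{M'}g$. If $b$ has
spectrum in $\{|\xi|\le4M\}$, then
\begin{equation}\label{Gb}
\begin{split}
\|G*b\|_\infty&\le\|S_1G\|_\infty\|b\|_1+\|(S_{4M}-S_1)G\|_2\|b\|_2\\
&\ls\log(2M)\|b\|_{L^1\cap L^2}.
\end{split}
\end{equation}
In case (II), $\|f'\times\overline{g'}\|_{L^1\cap L^2}\ls M^{-s-\delta}$,
which suffices.

In case (I), take the Hodge decomposition $f'=\nabla p+r$, with
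$p=\Delta^{-1}\dv f'$. Then $\|r\|_2\ls M^{-1}\|\curl f\|_2\le M^{-1}$, and
\[
f'\times\overline{g'}=\curl(p\,\overline{g'})-p\curl\overline{g'}
+r\times\overline{g'}.
\]
Since $\|p\|_{L^2\cap C^\delta}\ls M^{-1}$, the first term contributes
$O(M^{-1})$ by \eqref{riesz}. In $L^2\cap L^\infty$ we have
$p=O(M^{-1-\delta})$ and $g'=O(M^{-\delta})$. The other two terms are
therefore $O(M^{-1-\delta})$ in $L^1\cap L^2$, and \eqref{Gb} applies.
\end{proof}

\section{Null form: low frequency sources}\label{s:low}

For lower frequencies we use the norm $X_\nu$. The slow decay of $G$ costs
a logarithm, but only through a gradient. Fix $\nu=(N,e)$, again with
coordinates in which $e=e_1$. Let $\theta\in(-\pi/2,3\pi/2)$ be the polar
angle, and let $\ell$ be length measure on its cut $\{x_1=0,\ x_2<0\}$.
Then
\begin{equation}\label{angle}
G=\nabla\theta+2\pi e_1\ell.
\end{equation}
For indices $\nu_j=(N_j,e^{(j)})$, $j=1,2$, write $M=\max(N_1,N_2)$. Define
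\[
\chi_\nu[f,g]=\frac\mu{4\pi}\sum_{\nu_1,\nu_2:\ M\le N/32}
(S_{1/M}\theta)*\im(f_{\nu_1}\times\overline{g_{\nu_2}}).
\]
If all the pieces of $f$ are waves, put
$m(f)=\sum_{\nu_1}\log(2N_1)[f_{\nu_1}]$.

\begin{lemma}\label{l:null}
Let $\Gamma=m(f)m(g)+\|f\|_{L^2W}\|g\|_{L^2W}$. If $h$ has spectrum in
$\Omega_\nu$, then
\begin{align}
\|A[f,g]\cdot\nabla h\|_{Y_\nu}&\ls\log(2N)\,\Gamma\,\|h\|_{X_\nu},
\label{null1}\\
\|(A[f,g]-\nabla\chi_\nu[f,g])\cdot\nabla h\|_{Y_\nu}
&\ls\Gamma\,\|h\|_{X_\nu}.\label{null2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{l:high}, the pairs with $M>N/32$ give a potential of size
$O(\Gamma/N)$ in $L^1L^\infty$. Their contribution is acceptable in
$L^1L^2$.

Fix a pair with $M\le N/32$, and let
$b=\im(f_{\nu_1}\times\overline{g_{\nu_2}})$. For a kernel $k$ put
$k^*(y)=\sup_{x_2}|k(y,x_2)|$. By Cauchy--Schwarz in $x_2$,
\[
|k*b|(t,x)\le\int k^*(y)\,(n_{f_{\nu_1}}n_{g_{\nu_2}})^{1/2}(t,x_1-y)\,dy.
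\]
Multiply by $|\nabla h||z|$, where $\|z\|_{X_\nu}\le1$, and use
Cauchy--Schwarz in $(t,x)$. Each factor gains $N^{-1/2}$ by the definition
of $X_\nu$. Hence
\begin{equation}\label{kernel}
\|(k*b)\cdot\nabla h\|_{Y_\nu}
\ls\|k^*\|_1[f_{\nu_1}][g_{\nu_2}]\|h\|_{X_\nu}.
\end{equation}
In $G*b$ we may replace $G$ by $S_{4M}G$. Each kernel $k=(S_{2K}-S_K)G$
equals $K\Psi(Kx)$ for one Schwartz function $\Psi$, so $\|k^*\|_1$ does
not depend on $K$.

For \eqref{null1}, write $S_{4M}G$ as $S_{1/N}G$ plus $O(\log2N)$ such
kernels. Apply \eqref{kernel} to these, and use
$\|S_{1/N}G*b\|_\infty\ls N^{-1}[f_{\nu_1}][g_{\nu_2}]$ for the remaining
term. For \eqref{null2}, the identity \eqref{angle} gives
\[
k:=S_{4M}G-\nabla S_{1/M}\theta=(S_{4M}-S_{1/M})G+2\pi e_1S_{1/M}\ell.
\]
Since $\|(S_{1/M}\ell)^*\|_1\ls1$, we have
$\|k^*\|_1\ls\log2M\le\log(2N_1)\log(2N_2)$. Sum \eqref{kernel} over the
pairs.
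\end{proof}

\section{Estimates on differences}\label{s:diff}

\begin{proof}[Proof of Proposition \ref{p:diff}]
Constants may now depend on $R$, but not on $\ve$ or $T$. Put $w=u-v$,
$A=A[u]$ and $a=A[u]-A[v]=A[w,u]+A[w,v]$. By \eqref{Ainf}, $A[u]$ and
$A[v]$ are $O(\ve)$ in $L^2L^\infty$, so they are drifts for small $\ve$.
The pieces of $u$ and $v$ are waves, and \eqref{H}, \eqref{lin} and Lemma
\ref{l:cubic} give
\begin{equation}\label{uv}
\big|[u_\nu]\big|_s+\big|[v_\nu]\big|_s\ls1,\qquad m(u)+m(v)\ls1.
\end{equation}
The difference satisfies
\begin{equation}\label{w}
L_Aw_\nu=H_\nu(u)-H_\nu(v)-2ia\cdot\nabla v_\nu.
\end{equation}
Applying \eqref{null1} to $A[u]$ and $A[v]$ separately, we find
$[w_\nu]\ls N^{-s}\log2N$. Therefore
\[
E=\|w\|_{L^\infty H^s}+\|w\|_{L^2W}+m(w)
\]
is finite. By \eqref{Ainf}, Lemma \ref{l:cubic} and multilinearity,
\begin{equation}\label{small}
\begin{gathered}
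\big|\|H_\nu(v)\|_{L^1L^2}\big|_s\ls\ve,\\
\|a\|_{L^2L^\infty}+\big|\|H_\nu(u)-H_\nu(v)\|_{L^1L^2}\big|_s\ls\ve E.
\end{gathered}
\end{equation}
We estimate the three parts of $E$ in turn.

\smallskip\noindent{\bf Step 1: $m(w)$.}
Bound $a\cdot\nabla v_\nu$ either by \eqref{null1} or directly in $L^1L^2$.
This gives
\begin{equation}\label{Lw}
\|L_Aw_\nu\|_{Y_\nu}\ls N^{-s}\big(\ve+\min(\log2N,NT^{1/2})\big)E.
\end{equation}
The minimum is at most $(NT^{1/2})^\delta\log2N$, and $\delta<s$. So
\eqref{lin} yields
\begin{equation}\label{one}
m(w)\ls d+(\ve+T^{\delta/2})E.
\end{equation}

\smallskip\noindent{\bf Step 2: the $L^2W$ norm.}
We have $L_0w_\nu=L_Aw_\nu-2iA\cdot\nabla w_\nu$. By \eqref{Lw},
\eqref{lin} and \eqref{null1}, its $Y_\nu$ norm is
$O(N^{-s}\log^2(2N)E)$. Choose $2<q<\infty$ with $2/q<s-\delta$, and put
$\gamma=1/q$. Then \eqref{str}, with the inequalities of Bernstein and
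H\"older, gives
\[
\|w\|_{L^2C^\delta}\ls T^\gamma\sum_NN^{\delta+2/q-s}\log^2(2N)E
\ls T^\gamma E.
\]
In case (I) we also need
$\curl w=\Theta[u]-\Theta[v]-i(a\times u+A[v]\times w)$. By \eqref{Ainf}
and \eqref{Aq}, the last bracket has $L^2_x$ norm
$O(\|w\|_{L^2\cap L^\infty})$. In both cases
\begin{equation}\label{two}
\|w\|_{L^2W}\ls T^\gamma(d+E).
\end{equation}

\smallskip\noindent{\bf Step 3: the $L^\infty H^s$ norm.}
Here no logarithm can be afforded, so we compare $u_\nu$ with $v_\nu$ after
a change of phase. Let
\[
\chi=\chi_\nu[u,u]-\chi_\nu[v,v]=\chi_\nu[w,u]+\chi_\nu[w,v].
\]
This function is real, has spectrum in $\{|\xi|\le2\}$, and satisfies
$\|\chi\|_\infty\ls\min(1,m(w))$.

To compute $\p_t\chi$, apply \eqref{mass} to the pieces of $u$ with
$B=A[u]$, and to those of $v$ with $B=A[v]$. Move the divergence onto
$S_{1/M}\theta$. This kernel is bounded and its gradient is $O(1/M)$, which
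cancels the derivative in the flux. Subtracting and summing the factors
$(N_1N_2)^{-s}$, we obtain at almost every time
\begin{align*}
\|\p_t\chi\|_\infty\ls{}&
\Big(1+\|A[v]\|_\infty+\big|\|H_{\nu_1}(v)\|_2\big|_s\Big)\|w\|_{H^s}\\
&+\|a\|_\infty+\big|\|H_{\nu_1}(u)-H_{\nu_1}(v)\|_2\big|_s.
\end{align*}
Hence $\|\p_t\chi\|_{L^1L^\infty}\ls\ve E$, by \eqref{small} and $T\le\ve$.

Put $\phi=S_{N/16}e^{-i\chi}$. The $C^2$ norm of $e^{-i\chi}-1$ is
$O(m(w))$, so the $C^1$ norm of $\phi-e^{-i\chi}$ is $O(m(w)/N)$. Uniformly
in $\nu$, it follows that
\[
\begin{gathered}
\|\phi\|_\infty\ls1,\qquad\|\phi-1\|_\infty\ls m(w),\\
\|L_A\phi\|_{L^1L^\infty}+N\|\nabla\phi+i\phi\nabla\chi\|_{L^1L^\infty}
\ls\ve E.
\end{gathered}
\]
The wave $z_\nu=u_\nu-\phi v_\nu$ has spectrum in $\Omega_\nu$, and
\begin{align*}
L_Az_\nu={}&H_\nu(u)-\phi H_\nu(v)-(L_A\phi)v_\nu
-2(\nabla\phi+i\phi\nabla\chi)\cdot\nabla v_\nu\\
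&-2i\phi\,(a-\nabla\chi)\cdot\nabla v_\nu.
\end{align*}
Estimate the first line in $L^1L^2$ and the second by \eqref{null2}. With
\eqref{uv} and \eqref{small}, this gives
$\big|\|L_Az_\nu\|_{Y_\nu}\big|_s\ls m(w)+\ve E$. Since
$w_\nu=z_\nu+(\phi-1)v_\nu$, \eqref{lin} implies
\begin{equation}\label{three}
\|w\|_{L^\infty H^s}\ls d+m(w)+\ve E.
\end{equation}

Insert \eqref{one} in \eqref{three}, and add \eqref{one} and \eqref{two}.
The result is $E\ls d+(\ve+T^{\delta/2}+T^\gamma)E$. For small $\ve$ we
conclude that $E\ls d$, and \eqref{two} finishes the proof.
\end{proof}

\section{Counterexamples}\label{s:counter}

A packet of frequency $N$ crosses the potential in time about $1/N$, and
its phase changes by an amount independent of $N$. This is incompatible
with the H\"older continuity in time that $X_{s,b}$ imposes.

\begin{proof}[Proof of Theorem \ref{t:X}]
\emph{The data.} Let $\omega''=-\mu\omega$, with $\omega(0)=0$ and
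$\omega'(0)=1$. Take small nonzero real $\varphi,\zeta\in C_c^\infty$,
supported in the open third and first quadrants respectively. The fields
$v=\nabla\varphi+i\omega(\varphi)e_2$ and $B=\omega'(\varphi)e_2$ satisfy
\[
\curl v+iB\times v=0,\qquad
\curl B=-\mu\,\omega(\varphi)\p_1\varphi=\mu\im(v_1\bar v_2).
\]
Thus $B=A^0+\nabla\psi$, where $A^0=A[v]$ and $\psi$ is smooth and real.
With $N_k=2^{2^k}$, set
\[
u_0=e^{i\psi}(v+e^{-ix_2}\nabla f),\qquad
f=\zeta\sum_{k\ge1}k^{-2}N_k^{-1-s}\sin(N_kx_1).
\]
Then $u_0$ is as small in $H^s$ as we wish. Since $f$ is real and its
support is disjoint from that of $v$, we have $A[u_0]=A^0$. Since $B=e_2$
on the support of $f$, the datum is consistent. In the first quadrant
\[
A^0_1=-\frac\mu\pi\,\frac{x_1x_2}{|x|^4}*\int_0^{\varphi}\omega(y)\,dy,
\]
and this does not vanish there. Put
$\phi=\frac12e^{i(\psi-x_2)}\zeta e_1$. By density we can choose $\eta$
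with $\hat\eta\in C_c^\infty$ and
$\kappa:=\int A^0_1\,\phi\cdot\bar\eta\ne0$.

\emph{The contradiction.} Suppose $u\in X_{s,b}([0,T])$ is a solution. We
use two standard embeddings for $b>1/2$. First,
$X_{0,b}\subset\mathcal S:=L^\infty L^2\cap L^4_{t,x}$. Second, Sobolev
embedding in time gives
\begin{equation}\label{holder}
\|e^{-it\Delta}u(t)-u_0\|_{H^s}\ls t^c.
\end{equation}
Here and below $c$ denotes a positive exponent that may change. Let $N=N_k$
be large, $J=[0,1/(kN)]$ and $z=e^{it\Delta}(e^{iNx_1}\eta)$. The equation
gives
\begin{equation}\label{test}
\langle u,z\rangle\Big|_{\p J}
=2\int_J\langle u,A\cdot\nabla z\rangle\,dt-i\int_J\langle F(u),z\rangle\,dt.
\end{equation}
Call a quantity \emph{negligible} if it is $O(N^{-s-c})$. The left side is
negligible by \eqref{holder}.

Write $u=l+h$ with $l=S_{N/100}u$. Then $\|h\|_{\mathcal S}\ls N^{-s}$,
while $\|z\|_{L^4(J\times\R^2)}\ls N^{-1/4}$. By \eqref{Aq} with $q=4$, the
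map $F:\mathcal S\to L^{4/3}_{t,x}$ is Lipschitz on bounded sets. Also
$F(l)$ has frequency at most $N/10$, so it is orthogonal to $z$. The last
term of \eqref{test} is therefore negligible.

In $\int_J\langle l,A\cdot\nabla z\rangle$ we may replace $A$ by
$(1-S_{N/4})(A[u]-A[l])$. This is $O(N^{-1-s})$ in $L^2_{t,x}$, so that
integral is negligible too.

There remains $2\int_J\langle h,A\cdot\nabla z\rangle$. Note that
$\|\nabla z\|_{L^1(J;L^p)}\ls1$ for $2\le p\le\infty$. Take $2<q<\infty$
with $H^s\subset L^q$. By \eqref{Aq} and \eqref{holder},
$\|A(t)-A^0\|_q\ls\|u(t)-u_0\|_2\ls t^c$. So replacing $A$ by $A^0$ causes
a negligible error. By \eqref{holder} and $N_{k+1}=N_k^2$, we have on $J$
\[
h(t)=k^{-2}N^{-s}\sum_\pm e^{it\Delta}(e^{\pm iNx_1}\phi)
+O_{L^2}(N^{-s-c}).
\]
These packets move a distance at most $2/k$ during $J$. Hence, with errors
in $L^2$ that are uniform on $J$,
\begin{align*}
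e^{it\Delta}(e^{\pm iNx_1}\phi)&=e^{i(\pm Nx_1-N^2t)}(\phi+o(1)),\\
\p_jz&=iNe^{i(Nx_1-N^2t)}(\delta_{j1}\eta+o(1)).
\end{align*}
The Riemann--Lebesgue lemma disposes of the minus sign. The right side of
\eqref{test} thus equals $-2ik^{-3}N^{-s}(\kappa+o(1))$. This is not
negligible, a contradiction.
\end{proof}

The second example is a single packet moving in its own potential.

\begin{proof}[Proof of Theorem \ref{t:lip}]
Let $\Lambda=N^{1-2s}$ and let $\phi$ be a Schwartz function. Write the
smooth solution with datum $N^{-s}e^{iNx_1}\phi$ as
\[
u(t,x)=N^{-s}e^{i(Nx_1-N^2t)}U(\Lambda t,x-2Nte_1).
\]
If $F_3$ and $F_5$ are the cubic and quintic parts of $F$, then
\begin{equation}\label{U}
\begin{split}
i\p_\tau U-2A_1[U]U={}&-\Lambda^{-1}\Delta U-2iN^{-1}A[U]\cdot\nabla U\\
&+N^{-1}F_3(U)+N^{-1-2s}F_5(U).
\end{split}
\end{equation}
With zero on the right, the solution is $U_*=e^{-2i\tau A_1[\phi]}\phi$,
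because a scalar phase does not change $A$.

Fix $\tau_0$. As long as $\tau\le\tau_0$ and $\|U-U_*\|_{H^2}\le1$, the
energy argument for \eqref{energy} bounds $U$ in $H^4$, uniformly in $N$.
Here we use \eqref{Ah} and Lemma \ref{l:cubic} with Sobolev indices $2$ and
$4$, for which $W=H^2$. The right side of \eqref{U} is then
$O(\Lambda^{-1})$ in $H^2$. The map $U\mapsto A_1[U]U$ is Lipschitz on
bounded subsets of $H^2$, by \eqref{Ah}. Gronwall's inequality and
continuity show that, for large $N$, the solution exists on $[0,\tau_0]$
and $\|U-U_*\|_{H^2}=O(\Lambda^{-1})$ there.

Let $\phi$ be a multiple of $e^{-|x|^2}(1,i)$ with $\|\phi\|_2=\rho/4$.
Apply the above to $\phi$ and $(1+1/n)\phi$, with $\tau_0=n$. As
$n\to\infty$, the $L^2$ distance between the two functions $U_*(n)$ tends
to $\|(e^{-4iA_1[\phi]}-1)\phi\|_2$. This is positive, since $A_1[\phi]$ is
continuous and nonconstant. Finally
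$\|N^{-s}e^{iNx_1}U\|_{H^s}\to\|U\|_2$ as $N\to\infty$, uniformly on
bounded subsets of $H^2$. Take $N=N(n)$ large enough and $t_n=n/\Lambda$.
\end{proof}

\end{document}
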